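# Amortized relaxed locally decodable codes by re-encoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blocki and Zhang constructed explicit amortized relaxed locally decodable codes with constant rate, constant error tolerance and constant amortized locality. We give a short proof of a stronger theorem. Our decoder reads the requested interval $I$, re-encodes it, and spot-checks two paths in a tree. It makes $|I|+(\log n)^2(\log\log n)^{O(1)}$ queries. The amortized locality therefore tends to $1$ at constant rate and constant error tolerance, which answers a question of Blocki and Zhang. The only outside result we use is the Margulis–Gabber–Galil expander.

## 1. Introduction

Vectors and parity-check matrices are over $\mathbb F_2$, $|e|$ is the Hamming weight of $e$, and $\log=\log_2$.

Let $\mathrm{Enc}:\mathbb F_2^k\to\mathbb F_2^n$ be a linear code. It is *explicit* if its generator matrix can be computed in time $\mathrm{poly}(n)$. A *relaxed decoder with tolerance $\delta$ and error $\varepsilon$* receives an interval $I\subseteq[k]$ and oracle access to $w\in\mathbb F_2^n$. For every message $x$ it must satisfy:

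- **Completeness.** If $w=\mathrm{Enc}(x)$, it always outputs $x[I]$.
- **Soundness.** If $|w-\mathrm{Enc}(x)|\le\delta n$, it outputs $x[I]$ or $\bot$ with probability at least $1-\varepsilon$.

The code is an *$(\alpha,\kappa,\delta,\varepsilon)$-aRLDC* if such a decoder makes at most $\alpha|I|$ queries whenever $|I|\ge\kappa$.

### Previous results

Relaxed decoding was introduced by Ben-Sasson et al. [BGHSV]. For a single bit, at constant rate and tolerance, Kumar and Mon [KM] achieved $O(\log^{69}n)$ queries. Cohen and Yankovitz [CY] improved this to $(\log n)^2\,2^{O((\log\log\log n)^3)}$ with explicit codes.

For intervals, the best result, and the only proof we know of, is due to Blocki and Zhang. Write

$$\kappa_0=\log(1/\varepsilon)\,(\log n)^2\,2^{(\log\log\log n)^4},\qquad R(\delta)=\delta\,2^{c_0(\log\log(1/\delta))^3}.$$

**Theorem (Blocki–Zhang [BZ]).** *For some absolute constant $c_0$, and for $n$ a power of two, the following explicit codes exist.*

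1. *An $(O(1),\kappa_0,\Omega(1),\varepsilon)$-aRLDC of constant rate.*
2. *For $\nu>0$ and $0<c_1\le1-R(\delta)$, an $(\alpha,\kappa_0/\nu,\delta,\varepsilon)$-aRLDC with*
$$\alpha=\frac{1+\nu}{1-R(\delta)-c_1}+o(1)\qquad\text{and rate at least}\qquad\frac{c_1}{c_1+R(\delta)}-o(1).$$

These are the formal statements in [BZ]. Their corollaries, with amortized locality $5/3$ and with amortized locality near $1$ when $\delta=o(1)$, are special cases of part 2.

The statements are asymptotic in $n$, with $\varepsilon$ bounded away from $1$. The formula for $R$ is meant for small $\delta$: at $\delta=1/2$ it would contradict the Plotkin bound. We take $\delta\le1/4$, the range in which $\log\log(1/\delta)\ge1$.

Blocki and Zhang ask whether the amortized locality can tend to $1$ while rate and tolerance both stay constant.

### Our result

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all sufficiently large $n$. Let $1/\log\log n\le\delta\le1/4$, and suppose that $\rho(\delta):=\delta\log^C(1/\delta)<1$. There is an explicit binary linear code of length $n$ and rate at least $1-\rho(\delta)$ which, for every $\varepsilon\in(0,1)$, has a nonadaptive relaxed decoder with tolerance $\delta$ and error $\varepsilon$. On every interval $I$, the decoder makes at most*

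$$|I|+\lceil\log(1/\varepsilon)\rceil\,(\log n)^2(\log\log n)^C$$

*queries.*

**Theorem 1 implies the Blocki–Zhang theorem.** Take $c_0=C$, so that $\rho(\delta)\le R(\delta)$ for $\delta\le1/4$. If $\delta<1/\log\log n$, use the code for tolerance $1/\log\log n$, whose rate is $1-o(1)$. In all cases the rate is at least $1-R(\delta)-o(1)$, and $1-R(\delta)\ge c_1/(c_1+R(\delta))$ for every admissible $c_1$.

The additive term in Theorem 1 is $o(\kappa_0)$. So $|I|\ge\kappa_0/\nu$ gives $\alpha\le1+\nu$. This proves part 2, and taking $\nu=1$ and a small constant $\delta$ proves part 1. ∎

Moreover, $|I|\ge\kappa_0$ gives $\alpha=1+o(1)$ at constant rate and tolerance, which answers their question. This is optimal, because outputting $|I|$ arbitrary message bits requires $|I|$ queries.

### What makes the proof simpler

The proof in [BZ] has five stages.

1. It intersects expander codes at all scales to obtain a "fuzzy block decoding code".
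2. It amplifies the error tolerance in a separate lemma.
3. It adds an inner code that corrects the errors remaining in a block. For high rate, this is a concatenation of Reed–Solomon and Gilbert–Varshamov codes.
4. It changes basis to make the code systematic.
5. It discards the blocks that received too few message bits. This causes the trade-off in $c_1$.

It also imports the lossless expanders of [CRVW].

We make two changes. First, we *append* check bits instead of intersecting codes. Every leaf then holds the same number of message bits, so stages 4 and 5 disappear.

Second, the decoder *re-encodes what it has read*. All checks lying over $I$ then hold automatically, so an error must show up on one of two boundary paths. One test thus certifies the whole interval, whatever its length. No fuzzy decoding or inner code is needed, and the top level is handled by the same argument as the other levels.

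Section 2 contains the code and its entire analysis. Section 3 constructs the parity-check matrices by elementary means, replacing the result that [BZ] cite from [CRVW].

**Credit.** The hierarchy of tests comes from [KM]. The use of expander checks in it, and the idea of finding one level where the error count crosses a threshold, come from [CY]. Our re-encoding step is modelled on the way a range of leaves is verified in a Merkle tree [Mer].

## 2. Proof of Theorem 1

Call a matrix $H$ *$t$-expanding* if $|He|\ge|e|$ whenever $|e|\le t$. Deleting columns, reordering columns and adding zero rows all preserve this property. The following lemma is proved in Section 3.

**Lemma 2.** *There is an absolute integer $a\ge1$ such that the following holds with $F(T)=\lceil\log 2T\rceil^a$. For all positive integers $t$, $T\ge2$ and $m\le Tt$, there is a $t$-expanding matrix with $m$ columns, $F(T)t$ rows, and at most $T$ ones in each row. It can be computed in time polynomial in $t$ and $2^{\sqrt T}$.*

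### Parameters

Set $C=2a+3$ and

$$M=\lceil\log n\,(\log\log n)^{a+2}\rceil,\qquad f=F(M),\qquad s=\lceil\log(n/M)\rceil.$$

Then $n\le M2^s<2n$, $s\le\log n$ and $f=O((\log\log n)^a)$. Hence, for large $n$,

$$(sf+1)2^s=O\big(n/(\log\log n)^2\big)\le\delta n.\tag{1}$$

Define

$$(T_j,t_j)=(M,2^j)\quad(1\le j\le s),\qquad (T_{s+1},t_{s+1})=\big(\lceil1/(2\delta)\rceil,\lceil2\delta n\rceil\big),$$

and put $r_j=F(T_j)t_j$. We have $n\le T_{s+1}t_{s+1}\le2n$. So for all $1\le j\le s+1$,

$$2\le T_j\le M,\qquad r_jT_j\le fM2^j.\tag{2}$$

The message consists of $2^s$ consecutive blocks of $B=\lfloor(n-r_{s+1})/2^s\rfloor-sf$ bits each, so $k=B2^s$. Since $\lceil\log2T_{s+1}\rceil\le\log(1/\delta)+2\le\log^2(1/\delta)$, inequality (1) gives

$$n-k\le r_{s+1}+\delta n\le4\delta n\log^{2a}(1/\delta)\le\rho(\delta)n.$$

This is the claimed rate. In particular, $B\ge1$.

Let $n_j=(B+jf)2^j$ for $0\le j\le s$, and let $n_{s+1}=n$. Since $B+sf\le M$, we have $n_j\le T_jt_j$ for all $j\ge1$. Lemma 2 gives a $t_j$-expanding $r_j\times n_j$ matrix $H_j$ with at most $T_j$ ones per row. These matrices are computable in time $\mathrm{poly}(n)$, because $\sqrt M=o(\log n)$.

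### Encoding

Suppose a matrix $H$ has $m$ columns and at most $r$ rows, where $r\le m$. Reorder its columns, once and for all, so that the last $r$ span the column space. Gaussian elimination gives a linear map $u\mapsto(u,p(u))$ from $\mathbb F_2^{m-r}$ into $\ker H$. We call this *appending $r$ check bits for $H$*.

Take a complete binary tree with $2^s$ leaves, at height $0$. Above it place one more node, the *root*, at height $s+1$. Give each node of height $j$ a word of length $n_j$ as follows.

- The words of the leaves are the message blocks, in order.
- At height $j\ge1$, concatenate the words of the children and append check bits for $H_j$ to reach length $n_j$.

There is enough room, since $n_j-2n_{j-1}=r_j$ for $j\le s$, and $n-n_s\ge r_{s+1}$. The codeword $y=\mathrm{Enc}(x)$ is the word of the root. This code is linear and explicit.

The word of a node $v$ is a substring $y[v]$ of $y$. For any $w\in\mathbb F_2^n$, let $w[v]$ be the substring in the same positions. By construction, $H_jy[v]=0$ whenever $v$ has height $j\ge1$.

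### Decoding an interval $I$

Call a leaf *full* if its block meets $I$. Call a node of height $1,\dots,s$ *full* if all leaves below it are full, and *partial* if some but not all are. The full leaves are consecutive, so there are at most two partial nodes at each height. Let $g=\lceil\log(1/\varepsilon)\rceil$.

1. **Read** $w[v]$ for every full leaf $v$.
2. **Re-encode.** From these bits, recompute the words of all full nodes by the encoding rule. Let $w'$ be $w$ with these words substituted. Each bit of $w'$ is either already known or costs one query to $w$.
3. **Spot-check** the root and every partial node. At such a node $v$, of height $j$, pick $g\lceil r_j/2^{j-1}\rceil$ rows of $H_j$ uniformly and independently. Output $\bot$ if any of them has nonzero inner product with $w'[v]$.
4. Otherwise **output** the bits indexed by $I$ that were read in step 1.

**Queries.** The queries are nonadaptive. Step 1 makes at most $|I|+2M$ of them, and step 2 makes none. By (2), each of the at most $2s+1$ nodes in step 3 costs at most $3gfM$. The total is

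$$|I|+O(gsfM)=|I|+O\big(g(\log n)^2(\log\log n)^{2a+2}\big),$$

which is within the claimed bound for large $n$.

**Completeness.** If $w=y$, then $w'=y$. Every check passes, and the output is $x[I]$.

**Soundness.** Suppose $|w-y|\le\delta n$. Step 2 changes only check bits appended at heights $1,\dots,s$. By (1), the whole codeword has only $sf2^s\le\delta n$ such bits. Therefore

$$|w'-y|\le2\delta n\le t_{s+1}.\tag{3}$$

If all bits read in step 1 are correct, the output is $x[I]$ or $\bot$. Otherwise, fix a full leaf $v_0$ containing an error. Let $v_0,v_1,\dots,v_{s+1}$ be its path to the root, and put $e_j=(w'-y)[v_j]$. These substrings are nested, so

$$1\le|e_0|\le|e_1|\le\dots\le|e_{s+1}|.$$

Let $j\ge1$ be the least index with $|e_j|\le t_j$. It exists by (3), and it does not depend on the decoder's coins. We have $|e_{j-1}|\ge2^{j-1}$: this is clear for $j=1$, and follows from minimality for $j>1$. Since $H_j$ is $t_j$-expanding,

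$$\big|H_jw'[v_j]\big|=|H_je_j|\ge|e_j|\ge2^{j-1}.$$

After re-encoding, every full node satisfies all of its checks. So $v_j$ is not full. As it lies above $v_0$, it is partial or is the root, and step 3 tests it.

Each sampled row is violated with probability at least $2^{j-1}/r_j$. The decoder therefore outputs $\bot$ except with probability at most $\exp(-g)\le\varepsilon$. ∎

## 3. Proof of Lemma 2

We place a small matrix at each vertex of an expander, following Tanner [Tan] and Sipser and Spielman [SS]. Related constructions of unique-neighbor and lossless expanders appear in [KRS, Gol]. We use one standard result.

**Fact** (Margulis, Gabber–Galil; see [HLW, Theorem 8.2]). *For every perfect square $N$, one can construct in time $\mathrm{poly}(N)$ an $8$-regular multigraph on $N$ vertices whose random-walk matrix $W$ satisfies $\|W-U\|\le5\sqrt2/8<0.9$. Here $U$ is the real matrix with all entries $1/N$, and the norm is the spectral norm.*

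If $S$ is a set of $\mu N$ vertices, the principal submatrix $W_S$ has norm at most $\mu+0.9$. So the fraction of $\ell$-vertex walks that stay in $S$ is

$$N^{-1}\mathbf 1^{\mathsf T}W_S^{\ell-1}\mathbf 1\le\mu(\mu+0.9)^{\ell-1}.\tag{4}$$

This is the usual expander-walk bound of Ajtai–Komlós–Szemerédi and Alon–Feige–Wigderson–Zuckerman; see [HLW, §3].

### Step 1: a small matrix

*Let $D\ge1$ be an integer, let $K\ge1$, and put $h=\lceil\log D\rceil+4$. There is a $\lceil256hK\rceil\times D$ matrix $A$, with at most $h$ ones per column, such that $|Az|\ge2|z|$ whenever $|z|\le K$.*

Choose each column independently as a sum of $h$ independent uniform unit vectors. If $1\le|z|=i\le K$, then $Az$ is a sum of $hi$ independent unit vectors. Given the earlier ones, each repeats one of them with probability at most $1/256$. So the probability of at least $hi/4$ repeats is at most $2^{hi}256^{-hi/4}=2^{-hi}$. With fewer repeats, $|Az|\ge hi/2\ge2i$.

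The total failure probability is at most $\sum_{i\ge1}D^i2^{-hi}<1$. Thus $A$ exists, and exhaustive search finds it in time $2^{\mathrm{poly}(D,K)}$.

### Step 2: arbitrary length

*For each integer $b\ge2$ there is an integer $d=O(\log^2b)$ with the following property. For every integer $t\ge1$, one can compute in time $\mathrm{poly}(t)\,2^{\mathrm{poly}(b)}$ a $t$-expanding $dt\times bt$ matrix with at most $d$ ones per column.*

Let $\ell=\lceil20\ln b\rceil+1$ and $\Lambda=8^{\ell-1}$. Then $0.95^{\ell-1}\le1/b$ and $b\le\Lambda\le b^{O(1)}$. If $bt\le\Lambda$, use Step 1 with $D=bt$ and $K=t$, and add zero rows.

Otherwise choose a square $N$ with $bt\le N\Lambda\le4bt$, and take the graph from the Fact. Index the coordinates of a vector $e$ by the $N\Lambda$ walks with $\ell$ vertices. Each walk leaves a copy of its bit at every vertex it visits, one copy per visit. Each vertex $v$ thus receives a vector $e_v$ of length $D=\ell\Lambda$.

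Take $A$ from Step 1 with $K=20D/b$, and define $Ge=(Ae_v)_v$. Here $D,K\le b^{O(1)}$ and $h,\ell=O(\log b)$. So $G$ has $O(NhK)=O(t\log^2b)$ rows, has at most $h\ell=O(\log^2b)$ ones per column, and is computable in the stated time.

Suppose $|e|\le t$, and let $S=\{v:|e_v|>K\}$. Since $\sum_v|e_v|=\ell|e|$, the density of $S$ satisfies

$$\mu\le\frac{\ell|e|}{KN}=\frac{b|e|}{20N\Lambda}\le\frac1{20}.$$

By (4), at most $N\Lambda\mu/b\le|e|/20$ walks stay in $S$. Hence at least half of the ones of $e$ leave a copy outside $S$, and

$$|Ge|\ge\sum_{v\notin S}2|e_v|\ge|e|.$$

Delete surplus columns and add zero rows to obtain the stated dimensions.

### Step 3: faster construction and short rows

To shorten the exhaustive search, we compress in a constant number of stages. Fix a large absolute integer $c$ such that, for $b=\lceil T^{1/c}\rceil$, the factor $2^{\mathrm{poly}(b)}$ in Step 2 is $2^{O(\sqrt T)}$.

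For $i=1,\dots,c$, let $G_i$ be the matrix from Step 2 with $td^{i-1}b^{c-i}$ in place of $t$. It maps vectors of length $td^{i-1}b^{c-i+1}$ to vectors of length $td^ib^{c-i}$. So the product $P=G_c\cdots G_1$ is defined. It has $tb^c\ge m$ columns, $td^c$ rows, and at most $d^c$ ones per column.

When $P$ is applied to a vector of weight at most $t$, the input to $G_i$ has weight at most $td^{i-1}$. Thus no $G_i$ decreases the weight, and $P$ is $t$-expanding.

Keep only $m$ columns of $P$, leaving at most $d^cTt$ ones. Split each row with $q$ ones into $\lceil q/T\rceil$ rows that sum to it and have at most $T$ ones each. A violated row has a violated piece, so the matrix remains $t$-expanding. It now has at most $2d^ct$ rows.

Finally, $2d^c=O(\log^{2c}T)$, which is at most $F(T)$ for a suitable absolute $a$. Adding zero rows completes the proof. ∎
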